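\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\maxeq}{\textup{\textsc{max-eq}}}
\newcommand{\mineq}{\textup{\textsc{min-eq}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{Learning Dynamics in Matching Markets:\\
When, and How Fast, Prices Reach VCG}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller repeatedly offers $m$ different items to unit-demand buyers
and charges the highest prices that clear the market for their bids
(\maxeq). Chen and Deng showed that one particular best response rule,
played by one buyer at a time, leads this mechanism to the VCG outcome.
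We ask what happens when the buyers learn simultaneously, by arbitrary
algorithms with vanishing swap regret.

Suppose first that bids are aligned: each buyer bids his values minus a
single profit target, and learns the target. Then prices, utilities and
welfare converge to those of VCG in every matching market, under both
\maxeq\ and pay-as-bid pricing. With swap regret $\varepsilon$, the
error per item is $O(\varepsilon^{1/(\kappa+1)})$ up to discretization,
where $\kappa\le m$ measures the expansion of the demand graph. This
exponent is optimal for pay-as-bid, and cannot be raised above
$1/\kappa$ for \maxeq. In particular, revenue can stay at a tenth of its
VCG level for $2^{\Omega(m)}$ rounds while the total regret is polynomial
in $m$.

Alignment cannot be dropped. With unrestricted bids, \maxeq\ has an exact
correlated equilibrium that sells every item below its VCG price, and
pay-as-bid has one that collects an $O(1/m^2)$ fraction of the VCG
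revenue. Neither can happen with a single item.
\end{abstract}

\section{Introduction}

In a matching market, $n$ buyers each want at most one of $m$ items.
Among the price vectors that clear such a market there is a lowest and a
highest~\cite{SS}. Charging the lowest (\mineq) is the VCG
mechanism~\cite{Dem,Leo}. A seller who looks only at today's revenue
charges the highest (\maxeq), and so runs a multi-item version of the
first price auction. What does she earn once the buyers adapt?

Chen and Deng~\cite{CD} answered this for one adjustment process. Call a
bid vector \emph{aligned} if it is obtained by subtracting the same
amount from all of the buyer's values. If the buyers take turns playing
aligned best responses, play ends at the VCG outcome. This is a dynamic
form of revenue equivalence between \maxeq\ and \mineq.

Buyers who use learning algorithms do not follow that process. They move
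at the same time, they randomize, and they need not ever play a best
response. What can be assumed about them is a regret guarantee. The
natural one here is vanishing \emph{swap regret}, under which the history
of play approaches the set of correlated equilibria. The weaker guarantee
of vanishing external regret does not protect revenue even for one
item~\cite{FLN}.

For one item, swap regret is enough. Whenever the price is below the
second-highest value, some loser would have gained by bidding more. This
forces the second price outcome~\cite{DKT,FLN}, and regret $\varepsilon$
leaves a revenue shortfall of $O(\sqrt\varepsilon)$~\cite{Che}.

Several items bring three new difficulties. First, the loser whose
competition supports the price of an item may have no interest in that
item. He may affect it only through a chain of other buyers. Second, one
loser may have to discipline many winners, so that each buyer is rarely
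the one who regrets a low bid. Finally, a buyer can aim his competition
at some items and spare the others. The next example shows the last
effect when winners pay their bids.

\begin{example}[Collusion without regret]\label{ex:star}
There are $m\ge3$ items. Each item is wanted by its own buyer, a
\emph{leaf}, who values it at $1$ and values nothing else. One more
buyer, the \emph{hub}, values every item at $1/2$. The VCG revenue is
$m/2$.

Let all leaves submit the same random bid $x$. Independently, let the hub
bid $s$ on one uniformly random item. The distribution functions of $x$
and $s$ on $[0,1/m]$ are
\[
F(x)=\frac{1/2-1/m}{1/2-x},\qquad G(s)=\frac{(m-1)s}{1-s}.
\]
An uncontested bid of zero wins. A leaf who bids $y\in[0,1/m]$ earns
$(1-y)(m-1+G(y))/m=1-1/m$, and higher bids earn less. The hub faces the
same competition on every item, so only his highest bid $y$ matters. It
earns $(1/2-y)F(y)=1/2-1/m$ for $y\in(0,1/m]$, and no other bid earns
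more. This is therefore an exact correlated equilibrium.

Since $x=0$ with probability $1-2/m$, the revenue is at most
$\E[mx+s]\le3/m$. The allocation is inefficient with probability at least
$1-2/m$.
\end{example}

The hub's bids in this example are not aligned. Our main result is that
nothing else can go wrong in the limit. We state it for values in
$[0,1]$, ignoring discretization for now.

\medskip\noindent\textbf{Theorem.} \textit{In every matching market,
buyers who submit aligned bids and have vanishing swap regret drive the
time-average outcome of \maxeq, and of pay-as-bid, to the VCG outcome.
With regret $\varepsilon$, the error per item in prices, utilities and
welfare is $O(\varepsilon^{1/(\kappa+1)})$.}
\medskip

The parameter $\kappa\le m$, which we call the \emph{crowding} of the
market, is the largest number of items per excess buyer in the demand
graph at the VCG prices. For a single item $\kappa\le1$, and we recover
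the square root. For large $\kappa$ the bound is very slow, and this is
unavoidable.

\medskip\noindent\textbf{Theorem.} \textit{For pay-as-bid, the exponent
$1/(\kappa+1)$ is optimal in every market with values in $\{0,1\}$, all
VCG prices equal to $1$, and $\kappa\ge3$. For \maxeq, no exponent above
$1/\kappa$ holds in general. Under \maxeq, aligned buyers can keep all
prices at a tenth of their VCG level for $2^{\Omega(m)}$ rounds with total
regret $O(m^4)$.}
\medskip

Example~\ref{ex:star} is not an equilibrium of \maxeq. There the hub
could bid high on all items and pay only $x$. One might hope that
\maxeq\ always rewards alignment in this way, but it does not.

\medskip\noindent\textbf{Theorem.} \textit{With unrestricted bids,
\maxeq\ has an exact correlated equilibrium in which every item is always
sold strictly below its VCG price.}
\medskip

Thus alignment, which in~\cite{CD} selects one best response among many,
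cannot be omitted when buyers learn. A seller can impose it by letting
each buyer report his values once and afterwards adjust only a profit
target. We show that truthful reports are then optimal in the long run.

\subsection{Related Work and Motivation}

Best response dynamics in matching markets were studied by Chen and
Deng~\cite{CD} and by Nisan et al.~\cite{NSVZ}. The former also exhibit
Nash equilibria with low prices, but the gap there is at most $n$ bid
increments. Our examples have continuous bids. Aligned bids are the
truthful bids of Bernheim and Whinston~\cite{BW} and the utility-target
bids of Hoy, Jain and Wilkens~\cite{HJW}. Babaioff et al.~\cite{BLNP}
give constant-factor welfare guarantees for market-clearing mechanisms
with general bids.

The closest positive results are the following. D\"utting, Kesselheim and
Tardos~\cite{DKT} prove uniqueness of correlated equilibrium for
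single-parameter mechanisms with matroid structure, and Feldman, Lucier
and Nisan~\cite{FLN} analyze the single-item auction. In those settings a
winner does not care which item he gets. Babaioff, Nisan and Paes
Leme~\cite{BNP} prove uniqueness of mixed Nash equilibrium payoffs in
price competition for a gross substitutes buyer. Our aligned pay-as-bid
game is such a game with the roles reversed, but their result concerns
independent play and exact equilibria.

For one item, Ipsen and Skoulakis~\cite{IS} gave the first polynomial
rate for swap regret, and Chemla~\cite{Che} found the tight rate. Specific
algorithms for one item are analyzed in~\cite{AZL,DHLZ}. To our knowledge,
no convergence rate, and no failure of convergence, was known for swap
regret in matching markets with different items.

Our upper bound uses the deviation ``raise every bid to a fixed floor''
from~\cite{BBM,FLN,Che}, together with the overdemand property of minimum
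prices~\cite{MT}. Our examples use the equal-revenue distributions of
price dispersion models~\cite{Var,BM}. One step views a buyer as an
auctioneer, in the manner of Myerson~\cite{Mye}.

The results also bear on algorithmic collusion. Vanishing swap regret
forces competitive prices in Bertrand competition~\cite{ACKRZ,MLJR}, and
low regret of this kind has been proposed as a test of
non-collusion~\cite{HLZ}. In a matching market, play that is far from
competitive can pass such a test.

\medskip
\emph{Organization.} Section~2 sets up the model. Section~3 proves
convergence, and Section~4 shows that the rate is essentially optimal.
Section~5 treats unrestricted bids and other clearing rules, and
Section~6 concludes. Omitted proofs are in the appendices.

\section{Preliminaries}

Buyer $i$ has a fixed value $v_{ij}\in[0,1]$ for item $j$. His utility
$u_i$ is the value of the item he gets minus his payment. He submits real
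bids $b_{ij}$, and as in~\cite{CD} we require $b_{ij}\le v_{ij}$. A
negative bid is an abstention. Let $W(\mathbf b)$ be the largest total bid
of a matching. For a set $S$ of buyers, let $w(S)$ be the largest total
value of a matching that uses only $S$. We write $a^+=\max(a,0)$.

\begin{definition}[Competitive equilibrium]
Prices $\mathbf p\ge0$ and a matching $\mathbf x$ form a competitive
equilibrium for $\mathbf b$ if unsold items have price zero, each winner
$i$ has $b_{ix_i}-p_{x_i}=\max_j(b_{ij}-p_j)^+$, and each loser $i$ has
$b_{ij}\le p_j$ for all $j$.
\end{definition}

We use four standard facts.
\begin{itemize}
\item[(F1)] Equilibria exist, and their matchings are exactly those of
maximum weight. Every equilibrium price vector supports every such
matching. There are a minimum and a maximum equilibrium price
vector~\cite{SS}.
\item[(F2)] The maximum equilibrium price of $j$ is the amount by which
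$W(\mathbf b)$ drops when $j$ is removed~\cite{Dem,Leo}.
\item[(F3)] Let $\mathbf p^*$ be the minimum equilibrium prices for the
true values. Then $\mu_i:=\max_j(v_{ij}-p_j^*)^+$ equals
$w([n])-w([n]\setminus\{i\})$, and $w([n])=\sum_jp_j^*+\sum_i\mu_i$
\cite{Dem,Leo}.
\item[(F4)] The function $w$ is submodular~\cite{Sha}.
\end{itemize}
We call $\mathbf p^*$ and $\mu$ the VCG prices and utilities.

\subsection{First Price Mechanism Games}

Given bids $\mathbf b$, let $\mathbf p$ be their maximum equilibrium
prices. A \emph{first price mechanism} picks a matching of maximum weight
and charges the winner $i$ of item $j$ an amount
$\hat p_j\in[p_j,b_{ij}]$. For an unsold item we put $\hat p_j=0$. The
extreme cases are \maxeq, with $\hat p_j=p_j$, and \emph{pay-as-bid}, with
$\hat p_j=b_{ij}$.

Our positive results hold for every tie-breaking rule. In the examples,
the seller first prefers matchings with more edges, and then gives
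priority to buyers in a uniformly random order. Utilities are averaged
over the tie-breaking.

In the \emph{aligned game}, buyer $i$ chooses a \emph{target}
$\pi_i\in[0,1]$ and bids $b_{ij}=v_{ij}-\pi_i$ on every item. We treat
two versions together. In the discrete version, values and targets are
multiples of $\delta=1/N$. In the continuous version they are arbitrary,
and we put $\delta=0$.

\subsection{Learning and Correlated Equilibria}

Given a distribution over action profiles $a$, the \emph{swap regret} of
buyer $i$ is
\[
\varepsilon_i=\sup_\phi\ \E\big[u_i(\phi(a_i),a_{-i})-u_i(a)\big],
\]
where $\phi$ ranges over measurable maps from his actions to his actions.
The distribution is an \emph{$\varepsilon$-correlated equilibrium} if
$\sum_i\varepsilon_i\le\varepsilon$. It is \emph{exact} if
$\varepsilon=0$.

Suppose the game is played for $\tau$ rounds and the buyers' cumulative
swap regrets sum to $\mathcal R$. Then the empirical distribution of play
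is an $(\mathcal R/\tau)$-correlated equilibrium, and expectations under
it are time averages. In the discrete game each buyer can keep his
cumulative swap regret at $O(\sqrt{\tau N\log N})$, whatever the others
do~\cite{BlM}.

\subsection{The Demand Graph}

For a set $T$ of items, let
$\Gamma(T)=\{i: v_{ij}-p_j^*=\mu_i\text{ for some }j\in T\}$
be the set of buyers who demand an item of $T$ at the VCG prices. The
following property is known~\cite{MT}.

\begin{lemma}\label{lem:over}
If $T$ is a nonempty set of items with positive VCG prices, then
$|\Gamma(T)|>|T|$.
\end{lemma}

\begin{definition}[Crowding]
The crowding of the market is
\[
\kappa=\max_T\frac{|T|}{|\Gamma(T)|-|T|},
\]
where $T$ ranges over the sets in Lemma~\ref{lem:over}. If there are none,
we put $\kappa=1$. In all cases $\kappa\le m$.
\end{definition}

For instance, one item with $n$ equal buyers has $\kappa=1/(n-1)$. If each
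positively priced item is demanded at $\mathbf p^*$ by a loser of its own,
then $\kappa\le1$.

\section{Learning Dynamics with Aligned Bids}

Throughout this section we fix the aligned game of a first price
mechanism. For a profile of targets, let $\mathbf p$ be the maximum
equilibrium prices of the bids. The \emph{deficit} of item $j$ is
$d_j=p_j^*-p_j$. A winner $i$ of item $j$ satisfies
\begin{equation}\label{eq:util}
\pi_i\ \le\ u_i\ \le\ v_{ij}-p_j\ \le\ \mu_i+d_j .
\end{equation}

\subsection{Properties of Aligned Bids}

\begin{lemma}\label{lem:win}
Fix a profile of targets and a maximum weight matching for it. Buyer $i$
wins in every maximum weight matching after any of the following changes.
\begin{itemize}
\item[(a)] He moves to a target below $\mu_i$.
\item[(b)] He is a winner and lowers his target.
\item[(c)] He is a loser and moves to a target below
$\max_j(v_{ij}-p_j)$.
\end{itemize}
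\end{lemma}

For $z\ge0$, the \emph{cap at level $z$} replaces $\pi_i$ by
$\min(\pi_i,\mu_i+z)$. A buyer need not know $\mu_i$ in order to have no
regret for this deviation. Let $T_z=\{j:d_j>z\}$. The next lemma shows
that alignment passes the pressure of the losers along any chain of
winners.

\begin{lemma}\label{lem:cap}
At every profile of targets, the gains that the buyers would obtain by
unilaterally applying the cap at level $z$ sum to at least
\[
\frac{z\,|T_z|}{\kappa}-\sum_j(d_j-z)^+ .
\]
\end{lemma}

\subsection{Convergence of the Learning Dynamics}

\begin{theorem}\label{thm:main}
Consider any $\varepsilon$-correlated equilibrium of the aligned game of a
first price mechanism, and let
\[
\Delta=2(\varepsilon/m)^{1/(\kappa+1)}+(\kappa+2)\delta .
\]
Then
\[
\E\sum_j|\hat p_j-p_j^*|\le3m\Delta,\qquad
\E\sum_i|u_i-\mu_i|\le3m\Delta,\qquad
\E[\textup{welfare}]\ge w([n])-2m\Delta .
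\]
\end{theorem}

\begin{proof}
The claims are trivial for $\varepsilon>m$, and the case $\varepsilon=0$
follows by taking a limit. So assume $0<\varepsilon\le m$, and put
$\eta=(\varepsilon/m)^{1/(\kappa+1)}$.

We first bound the deficits in the discrete game. Let
$I_k=\E\sum_j(d_j-k\delta)^+$, so that $I_k=0$ for $k\ge N$. By (F3),
$\mu_i$ is a multiple of $\delta$, so the cap at level $k\delta$ is an
allowed deviation. Lemma~\ref{lem:cap} gives
\[
k\delta\,\E|T_{k\delta}|\le\kappa(I_k+\varepsilon).
\]
Also $I_k-I_{k+1}\le\delta\,\E|T_{k\delta}|$. Hence, for $k>\kappa+1$,
\[
\frac{I_k+\varepsilon}{I_{k+1}+\varepsilon}\le\frac{k}{k-\kappa}
\le\exp\Big(\frac{\kappa}{k-\kappa}\Big)
\le\Big(\frac{k-\kappa}{k-\kappa-1}\Big)^{\kappa}.
\]
Multiplying these inequalities from $k$ to $N-1$ yields
$I_k\le\varepsilon\,(N/(k-\kappa-1))^\kappa$. For
$k=\lceil N\eta+\kappa+1\rceil$ we get
$I_k\le\varepsilon\eta^{-\kappa}=m\eta$. Therefore
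\begin{equation}\label{eq:def}
\E\sum_jd_j^+\le mk\delta+I_k\le m\Delta .
\end{equation}
In the continuous game every cap is allowed. The same argument then works
for every $N$, and letting $N\to\infty$ gives~\eqref{eq:def}.

Next we bound the utilities from below. At most $m$ buyers have
$\mu_i>0$. By Lemma~\ref{lem:win}(a), each of them wins for sure with the
target $\mu_i-\delta$, or with any target below $\mu_i$ in the continuous
game. All utilities are nonnegative. Thus
\begin{equation}\label{eq:low}
\E\sum_i(\mu_i-u_i)\le m\delta+\varepsilon\le m\Delta .
\end{equation}

Since $\hat p_j\ge p_j$, and by~\eqref{eq:util}, both
$\sum_j(p_j^*-\hat p_j)^+$ and $\sum_i(u_i-\mu_i)^+$ are at most
$\sum_jd_j^+$. Welfare equals $\sum_j\hat p_j+\sum_iu_i$, so
\eqref{eq:def}, \eqref{eq:low} and (F3) give the third claim. Welfare is
at most $w([n])$, so \eqref{eq:low} also gives
$\E\sum_j(\hat p_j-p_j^*)\le m\Delta$. The first two claims now follow
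from the identity $|a|=2a^+-a$.
\end{proof}

\begin{corollary}
Every exact correlated equilibrium of the continuous aligned game has VCG
prices, VCG utilities and an efficient allocation with probability one.
In the discrete game, if all buyers have cumulative swap regret
$o(\tau)$, then the time averages obey Theorem~\ref{thm:main} with
$\Delta\to(\kappa+2)\delta$. If each has regret $O(\sqrt{\tau N\log N})$,
then $\Delta\le\eta+(\kappa+2)\delta$ after
$O\big(n^2N\log N\,(2/\eta)^{2\kappa+2}\big)$ rounds.
\end{corollary}

The buyers need not use the same algorithm, or know anything about one
another's values.

A buyer who delegates his bidding may try to mislead his own algorithm,
which can be profitable in other auctions~\cite{KN}. Suppose each buyer
reports a value vector once, and his algorithm plays the aligned game of
the reported values with regret measured by those values.

\begin{corollary}\label{cor:truth}
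Fix the reports of the others, and suppose that play is an
$\varepsilon$-correlated equilibrium whatever buyer $i$ reports. Then he
gains at most $4m\Delta$ by misreporting, where $\Delta$ is evaluated at
$\kappa=m$.
\end{corollary}

\section{The Speed of Convergence}

Theorem~\ref{thm:main} needs exponentially small regret when $\kappa$ is
large. We now show that this is a property of the market. Consider the
discrete aligned game. For real $r\ge3$ and multiples
$7\delta\le z<y\le1$ of $\delta$, let
\[
\mathcal E_r(z,y)=\frac{zy}{y-z}\,\big(y+(r+1)\delta\big)^r .
\]
The \emph{star} is the market of Example~\ref{ex:star} with the hub's
value raised to $1$. All its VCG prices are $1$, and its crowding is $m$.

\begin{theorem}\label{thm:slow}
\textup{(a)} In the star with $m\ge4$ items, \maxeq\ has an
$\mathcal E_{m-1}(z,y)$-correlated equilibrium in which every item is
always sold at a price of at most $1-z$.

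\textup{(b)} Take any market with values in $\{0,1\}$, all VCG prices
equal to $1$, and $\kappa\ge3$. Let $T$ attain the maximum that defines
$\kappa$. Then pay-as-bid has a
$\frac{|T|}{\kappa}\mathcal E_\kappa(z,y)$-correlated equilibrium in which
every item of $T$ is always sold at a price of at most $1-z$.
\end{theorem}

If $y=2z$ and $(r+1)\delta\le z$, then
$\mathcal E_r(z,y)\le(3z)^{r+1}$. On fine grids, regret $\varepsilon$ thus
permits a shortfall of order $\varepsilon^{1/\kappa}$ in~(a) and of order
$\varepsilon^{1/(\kappa+1)}$ in~(b). The second matches
Theorem~\ref{thm:main} market by market.

In the construction, the winners share one target and the losers share a
slightly higher one. A buyer cannot tell from his own target which role he
has. He is usually a winner, so undercutting does not pay. Only the
highest target produces regret, and it is exponentially rare.

\begin{corollary}\label{cor:time}
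Consider \maxeq\ in the star, with $m\ge4$ and $\delta=1/(100m)$. For
every $\tau\le1.04^{\,m}$ there is a sequence of $\tau$ rounds of aligned
bids in which no price exceeds $1/10$ and the buyers' cumulative swap
regrets sum to $O(m^4)$.
\end{corollary}

The grid is not the cause. On this grid an exact correlated equilibrium
has $\Delta\le0.015$.

\section{Unrestricted Bids and Other Clearing Rules}

In this section bids are continuous. Example~\ref{ex:star} shows that
pay-as-bid needs alignment. So does \maxeq.

\begin{theorem}\label{thm:free}
There are a market and a constant $c>0$ with the following property. With
unrestricted bids, \maxeq\ has an exact correlated equilibrium in which,
with probability one, every item is sold at least $c$ below its VCG
price. The market has a unique equilibrium price vector, and each buyer
has positive value for at most two items.
\end{theorem}

The market is a long path of buyers, with one competitor at each end. The
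two competitors randomize their bids. This would be an equilibrium except
for the rare event that both bid zero, when each would like to outbid the
other slightly. Every buyer along the path tilts his two bids by a tiny
random amount. Usually the tilts cancel. In the rare event they add up and
decide the winner by a wide margin. A second rare event, in which the
tilts help those who make them, exactly repays their cost.

One could also try a clearing rule between \mineq\ and \maxeq. Under
learning this can only be guaranteed to work at the \maxeq\ end, even with
a single item, where every bid is aligned.

\begin{proposition}\label{prop:mix}
For $\lambda\in[0,1)$, charge $\lambda$ times the maximum equilibrium
price plus $1-\lambda$ times the minimum. With one item and values $1$ and
$1/2$, there is a mixed Nash equilibrium whose revenue is
$\frac12-\frac{1-\lambda}{2}\ln2$, which is below the VCG revenue.
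\end{proposition}

\section{Concluding Remarks}

Revenue equivalence between \maxeq\ and \mineq\ holds for all buyers with
vanishing swap regret, provided their bids are aligned. How small the
regret must be is governed by the expansion of the demand graph. Without
alignment the equivalence fails even at zero regret.

Several questions remain. Our lower bounds limit what a regret guarantee
can certify, and particular algorithms may converge much faster. For
\maxeq\ we place the best exponent between $1/(\kappa+1)$ and $1/\kappa$.
The constant in Theorem~\ref{thm:free} is small, and we do not know how
large the shortfall can be, or whether it can occur in a mixed Nash
equilibrium.

\appendix

\section{Proofs in Sections 2 and 3}

\subsection{Proof of Lemma~\ref{lem:over}}

\begin{proof}
In a minimum equilibrium for the true values, the items of $T$ are sold to
distinct members of $\Gamma(T)$. If $|\Gamma(T)|\le|T|$, these are all of
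its members. Lower all prices in $T$ by the same small amount. The holders
of these items still demand them. Every other buyer has
$v_{ij}-p_j^*<\mu_i$ for $j\in T$, so he remains satisfied. This
contradicts the minimality of $\mathbf p^*$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:win}}

\begin{proof}
(a) A matching with winner set $S\not\ni i$ has total bid at most
$w(S)-\sum_{k\in S}\pi_k$. Targets are nonnegative, so an efficient
matching for $S\cup\{i\}$ has total bid at least
$w(S\cup\{i\})-\sum_{k\in S}\pi_k-\pi_i$. By (F3) and (F4),
$w(S\cup\{i\})-w(S)\ge\mu_i>\pi_i$. So the second matching is strictly
heavier.

(b) The given matching becomes strictly heavier, while matchings without
$i$ do not change.

(c) Let $\mathbf x$ be the given matching, and let $\mathbf q$ be the
maximum equilibrium prices of the market without $i$. Since
$(\mathbf p,\mathbf x)$ is an equilibrium of that market,
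$\mathbf q\ge\mathbf p$. Then $(\mathbf q,\mathbf x)$ is also an
equilibrium with $i$ present, so $\mathbf q=\mathbf p$. The new bid of $i$
satisfies $b'_{ij}>p_j$ for some $j$. By (F2), the best matching that
gives $j$ to $i$ has weight $b'_{ij}+W(\mathbf b_{-i})-p_j$, which exceeds
$W(\mathbf b_{-i})$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cap}}

\begin{proof}
It suffices to argue for each matching that the mechanism may choose. A
buyer whose target is not changed by the cap gains zero.

Let $i$ win item $j$, and suppose that the cap changes his target. He
still wins by Lemma~\ref{lem:win}(b), and so earns at least $\mu_i+z$. By
\eqref{eq:util} he loses at most $(d_j-z)^+$. Different winners hold
different items, so their total loss is at most $\sum_j(d_j-z)^+$.

Now let $i\in\Gamma(T_z)$. For some $j\in T_z$ we have
$v_{ij}-p_j=\mu_i+d_j>\mu_i+z$. Suppose he wins an item $j'$. His bids are
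aligned and $\mathbf p$ is an equilibrium for them, so
$v_{ij'}-p_{j'}\ge v_{ij}-p_j$. By~\eqref{eq:util}, $d_{j'}>z$, that is,
$j'\in T_z$. Hence at most $|T_z|$ members of $\Gamma(T_z)$ win.

The items of $T_z$ have positive VCG prices. So at least
$|\Gamma(T_z)|-|T_z|\ge|T_z|/\kappa$ members of $\Gamma(T_z)$ lose. Such a
loser has $\pi_i\ge v_{ij}-p_j>\mu_i+z$, so the cap changes his target. By
Lemma~\ref{lem:win}(c) he then wins, and he gains at least $z$. No other
loser is hurt by the cap.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:truth}}

\begin{proof}
We may assume $\varepsilon\le m$, and then $\Delta$ increases with
$\kappa$. Let $\tilde w,\tilde u,\tilde\mu$ refer to the reported values.
Let $\bar w$ be the optimal welfare when $i$ has his true values and the
others have their reported ones. Put
$\bar\mu=\bar w-\tilde w([n]\setminus\{i\})$, which does not depend on the
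report of $i$.

The true utility of $i$ is at most $\tilde u_i+\bar w$ minus the reported
welfare. By~\eqref{eq:util} and~\eqref{eq:def},
$\E\tilde u_i\le\tilde\mu_i+m\Delta$. By Theorem~\ref{thm:main}, the
expected reported welfare is at least $\tilde w([n])-2m\Delta$. So any
report earns at most $\bar\mu+3m\Delta$. By Lemma~\ref{lem:win}(a), the
truthful report earns at least
$\bar\mu-\delta-\varepsilon\ge\bar\mu-m\Delta$.
\end{proof}

\section{Proofs in Section 4}

In this appendix, targets and utilities are measured in units of $\delta$
unless stated otherwise. Let $k_0=z/\delta$ and $k_1=y/\delta$. Let
$H(a)$ be $1$, $1/2$ or $0$ according as $a$ is positive, zero or
negative.

\begin{lemma}\label{lem:ladder}
There is a distribution of integer pairs $(k,l)$, with $k_0\le k<l\le N$,
that has the following properties.
\begin{itemize}
\item[(i)] $t\,\E[H(l-t)\mid k]\le k$ for every integer $t\in(k,N]$.
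\item[(ii)] Suppose that a buyer is, independently of $(k,l)$, \emph{low}
with probability $r/(r+1)$ and \emph{high} otherwise. When low, he is told
$k$ and earns $k$, and a target $t$ would earn at most $tH(l-t)$. When
high, he is told $l$ and earns $0$, and a target $t$ would earn at most
$t\one[t\le k]$. Then his swap regret, in the original units, is at most
$\mathcal E_r(z,y)/(r+1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $B(0)=1$ and $B(t)=B(t-1)\frac{t+1}{t+1+r}$. Let
\[
c_l=B(l-1)-B(l)=\frac{rB(l)}{l+1}\quad(l<N),\qquad c_N=B(N-1).
\]
Give the pair $(k,l)$ weight $c_l/(k(k+1))$. Since
$\sum_{l\ge t}c_l=B(t-1)$, the total weight is
$Z=\sum_{k=k_0}^{N-1}B(k)/(k(k+1))$.

(i) We have $\E[H(l-t)\mid k]\le(B(t-1)+B(t))/(2B(k))$. The inequality
\[
t\,\frac{B(t-1)+B(t)}2\le(t-1)B(t-1)
\]
is equivalent to $r(t-2)\ge2t+2$, which holds for $r\ge3$ and $t\ge8$. It
also shows that $tB(t)$ is nonincreasing for $t\ge7$. So the left side is
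at most $kB(k)$ for all $t>k$.

(ii) Multiply all probabilities by $(r+1)Z$. A buyer told $x<N$ is low
with weight $rB(x)/(x(x+1))=c_x/x$, so obeying earns $c_x$. A target $t>x$
earns nothing when he is high, and by (i) it does not help when he is low.
A target $1\le t<x$ earns at most
\[
t\Big(\frac{c_x}x+\sum_{k=t}^{x-1}\frac{c_x}{k(k+1)}\Big)=c_x .
\]
So he has no regret. A buyer told $N$ is always high, and the same sum
shows that he can earn at most $c_N$. His regret in the original units is
thus at most $\delta B(N-1)/((r+1)Z)$.

Finally, $Z\ge B(k_1-1)(1/k_0-1/k_1)$ and
$\delta/(1/k_0-1/k_1)=zy/(y-z)$. Also
\[
\frac{B(N-1)}{B(k_1-1)}
\le\exp\Big(-\sum_{t=k_1}^{N-1}\frac r{t+1+r}\Big)
\le\Big(\frac{k_1+1+r}{N+1+r}\Big)^r\le\big(y+(r+1)\delta\big)^r.
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:slow}}

\begin{proof}
(a) Draw $(k,l)$ from Lemma~\ref{lem:ladder} with $r=m-1$. One uniformly
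random leaf gets target $l$, the other leaves get $k$, and the hub gets
$0$.

In the star, a buyer with the highest target loses and all others win. A
two-way tie is lost by each side with probability $1/2$. By (F2), a
winning leaf pays his bid, and so earns his target. A winning hub earns
the larger of his target and the second-highest target of a leaf. Thus
every item is sold at $1-k\delta\le1-z$.

Each leaf satisfies the hypotheses of Lemma~\ref{lem:ladder}(ii), so the
leaves' regrets sum to at most $\mathcal E_{m-1}(z,y)$. The hub earns $k$.
A target $t\le k$ also earns him $k$, and a target $t>k$ earns
$tH(l-t)$. By Lemma~\ref{lem:ladder}(i) he has no regret.

(b) Here $\Gamma(U)$ is the set of buyers who value some item of $U$, and
$|\Gamma(U)|\ge(1+1/\kappa)|U|$, with equality for $U=T$. Call the members
of $\Gamma(T)$ \emph{rivals}, and give every other buyer target $0$.

For a nonempty $U$ disjoint from $T$, the inequality for $T\cup U$ gives
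$|\Gamma(U)\setminus\Gamma(T)|>|U|$. By Hall's theorem, the other buyers
can cover all items outside $T$ with bids of $1$, even if any one of them
is removed. So none of them can win with a positive target, and they have
no regret. For the same reason, a rival with a positive target can win
only an item of $T$.

By the fractional form of Hall's theorem, some fractional matching covers
$T$ and uses each rival to extent at most $\kappa/(\kappa+1)$. Counting
shows that it uses each to exactly this extent. Write it as a lottery over
matchings that cover $T$, and let $S$ be the random set of matched rivals.
Independently draw $(k,l)$ from Lemma~\ref{lem:ladder} with $r=\kappa$.
Rivals in $S$ get target $k$, and the others get $l$. Then $S$ wins the
items of $T$, each at price $1-k\delta$.

A rival outside $S$ still loses with any target above $k$. Now take
$i\in S$. Since $T$ can be covered without $i$, an alternating path gives
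a rival $i'\notin S$ such that $(S\setminus\{i\})\cup\{i'\}$ covers $T$.
So $i$ loses with any target above $l$. With target $l$, he loses whenever
$i'$ has priority over him. Hence Lemma~\ref{lem:ladder}(ii) applies to
every rival. There are $(\kappa+1)|T|/\kappa$ rivals, which gives the
stated total regret.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:time}}

\begin{proof}
Apply Theorem~\ref{thm:slow}(a) with $z=0.9$ and $y=0.95$. The regret is
$\varepsilon=17.1\cdot0.96^{m-1}$, so $\tau\varepsilon=O(1)$. The
distribution uses at most $mN^2$ profiles. Play each of them a number of
times that is within one of $\tau$ times its probability, with $\tau$
rounds in total. This rounding adds at most $mN^2$ to the cumulative
regret of each buyer. The sum is at most
$\tau\varepsilon+(m+1)mN^2=O(m^4)$.
\end{proof}

\section{Proofs in Section 5}

\subsection{Proof of Theorem~\ref{thm:free}}

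We use values in $[0,7]$; dividing by $7$ restores the normalization. Fix
$\gamma=10^{-6}$. Let $K$ be a large multiple of $20$, and let $h=1/K$.

\paragraph{The market.}
The items are $0,\dots,K$. Put $o_0=o_K=1$, and $o_j=3$ for $0<j<K$.
Buyer $L$ values only item $0$, at $1$. Buyer $R$ values only item $K$, at
$1$. For $j=1,\dots,K$, \emph{link} $j$ values his left item $j-1$ at
$o_{j-1}+4$ and his right item $j$ at $o_j+4$.

The prices $\mathbf o$ support the matching that gives item $0$ to $L$ and
item $j$ to link $j$. Any prices $\mathbf p$ that support this matching
satisfy $0\le o_0-p_0\le o_1-p_1\le\dots\le o_K-p_K\le0$. So $\mathbf o$
is the only equilibrium price vector.

\paragraph{The bids and their outcome.}
Buyers $L$ and $R$ bid $1-X$ and $1-Y$ on their items, where
$X,Y\in[0,1]$. Link $j$ has a \emph{tilt} $t_j\in\{h,-h\}$. He bids
$o_{j-1}+2-t_j/2$ on the left and $o_j+2+t_j/2$ on the right. All other
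bids are negative. Write $s_j=t_1+\dots+t_j$ and $s=s_K$, and put
\[
d^L_j=X-s_j,\qquad d^R_j=Y+s-s_j .
\]
These numbers lie in $[-1,2]$. At the prices $o_j-d^L_j$, and also at the
prices $o_j-d^R_j$, each link's bids leave him the same positive surplus
on both of his items.

For $j<K$, consider the submarket formed by $L$, links $1,\dots,j$ and
items $0,\dots,j$. The prices $o_i-d_i^L$ are an equilibrium in which all
links take their right items. They are the maximum prices, because the
price of item $0$ equals the bid of $L$ and every link is indifferent. The
same holds for $d^R$ in the submarkets that contain $R$.

If $X<Y+s$, this equilibrium extends to the whole market with $R$ losing.
Then $L$ wins, and \maxeq\ charges $o_j-d_j^L$. If $X>Y+s$, then $R$ wins
and \maxeq\ charges $o_j-d^R_j$.

We also need the outcome of a deviation. If $L$ bids $1-y\ge0$ with
$y>Y+s$, the prices $o_j-d^R_j$ show that he loses. If he wins, he pays
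his bid by (F2). Thus
\begin{equation}\label{eq:leaf}
L\text{ earns at most }y\,\one[y\le Y+s].
\end{equation}
Without link $j$, the market splits into two submarkets. By (F2), taking
his left item costs the others $o_{j-1}-d^L_{j-1}$, taking his right item
costs them $o_j-d^R_j$, and these costs add. Call a bid minus the
corresponding cost its \emph{margin}. The link gets an item with the
larger margin if that margin is positive, and neither item if both margins
are negative. By (F2) again, he pays his bid minus the positive part of
the other margin. Bids on his worthless items cannot be positive, and do
not help him.

\paragraph{The distribution.}
Let $D_g$ be the distribution on $[g,1]$ with $\Pr[X\ge x]=g/x$. It has an
atom of size $g$ at $1$. Let $\nu_0$ be the measure
$D_\gamma\otimes D_\gamma+D_{2\gamma}\otimes D_{2\gamma}$ on pairs
$(X,Y)$, with the point $(1,1)$ deleted.

Under $\nu_0$, the difference $X-Y$ has an even density. At
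$a\in[0,\gamma/2]$ it equals
\[
\sum_{g\in\{\gamma,2\gamma\}}\Big(\int_g^{1-a}\frac{g^2\,dy}{y^2(y+a)^2}
+\frac{g^2}{(1-a)^2}\Big).
\]
So the density is Lipschitz on $[-\gamma/2,\gamma/2]$. Let $C$ be its
value at $0$, and let $\Lambda$ be a Lipschitz constant. Both depend only
on $\gamma$. Put
\[
\omega=100\gamma^2,\qquad M=6\omega+5hC .
\]
Choose $K$ so large that $M\le6.5\,\omega$, $h\Lambda\le1/(9\gamma)$ and
$h\le\gamma^2$.

We build a measure $\nu$ on triples $(X,Y,s)$ in three steps.
\begin{enumerate}
\item Start from $\nu_0$, with $s=0$.
\item The set $\{X=1,\ Y\in[3\gamma,6\gamma]\}$ has mass at least
$\gamma/6>M$. On a fixed fraction of it, of mass $M$, change $s$ to
$1/10$. Do the same with $X$ and $Y$ exchanged, using $s=-1/10$.
\item Add mass $\omega$ at each of $(1,1,3/5)$ and $(1,1,-3/5)$.
\end{enumerate}
Draw $(X,Y,s)$ with probability proportional to $\nu$. Group the links in
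pairs $(1,2),(3,4),\dots$, and choose $|s|K/2$ pairs uniformly at random.
In the chosen pairs, both tilts equal $h\operatorname{sgn}(s)$. Every
other pair independently gets $(h,-h)$ or $(-h,h)$ with equal probability.
The tilts then sum to $s$, and
\begin{equation}\label{eq:tilt}
\Pr[t_j=h\mid X,Y,s]=(1+s)/2 .
\end{equation}
Each buyer is told only his own bids. The construction is symmetric under
reflection of the path.

With probability one $X\ne Y+s$. If $L$ wins, then either $X\ge\gamma$ and
$s\le0$, or $X=1$ and $s=3/5$. In both cases $d_j^L\ge\gamma-h\ge\gamma/2$
for all $j$. The same holds for $d^R_j$ if $R$ wins. So every item is sold
at least $\gamma/2$ below its VCG price. It remains to check that no buyer
has regret.

\paragraph{The end buyers.}
By symmetry we consider only $L$, and we use~\eqref{eq:leaf}. Suppose he
is told $X<1$. In the component $D_g\otimes D_g$ of $\nu_0$, obeying earns
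$X\Pr[Y>X]=g$, and a deviation earns at most $y\Pr[Y\ge y]\le g$. Step~2
lowers $Y+s$ from $1$ to $9/10$ in some states with $X\le6\gamma$. This
does not affect obedience and cannot help a deviation.

Suppose he is told $X=1$. He wins only at $(1,1,3/5)$, so obeying earns
$\omega$ in the measure $\nu$. For $Y\sim D_g$ we have
$y\Pr[y\le Y<1]\le g(1-y)$. So a deviation to $y<1$ earns at most
\[
y\omega+y\omega\,\one[y\le0.4]+yM\,\one[y\le0.11]+5\gamma^2(1-y).
\]
The last term is $0.05\,\omega(1-y)$. The total is at most $\omega$ for
$y>0.4$, at most $0.85\,\omega$ for $0.11<y\le0.4$, and at most
$0.985\,\omega$ for $y\le0.11$.

\paragraph{The links.}
By symmetry it suffices to consider a link $j$ who is told $t_j=h$. Let
$\rho=h$ if $j$ is odd and $\rho=0$ if $j$ is even. Then
$\sigma=s_j-\rho$ is a sum over complete pairs, so it lies between $0$ and
$s$. Put
\[
P=X-\sigma,\qquad Q=Y+s-\sigma .
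\]
Write an arbitrary pair of bids as $o_{j-1}-(\alpha+h-\rho)$ on the left
and $o_j-(\beta-\rho)$ on the right. The margins are then $P-\alpha$ and
$Q-\beta$. Let
\[
\theta_L=\alpha+(Q-\beta)^+,\qquad \theta_R=\beta+(P-\alpha)^+ .
\]
The link gets his left item if $P>\theta_L$, and only if $P\ge\theta_L$.
His utility is then $4-\rho+h+\theta_L$. The same holds for his right item
with $Q$ and $\theta_R$, and his utility is then $4-\rho+\theta_R$.
Obedience is the case $\alpha=\beta=-2-h/2+\rho$. It always wins, and its
$\theta$-term is $\min(P,Q)$.

By~\eqref{eq:tilt}, the link's belief is proportional to $(1+s)\nu$. Write
this measure as $\nu_0+\nu_1$. Under $\nu_0$ we have $s=0$ and
$(P,Q)=(X,Y)$. The signed measure $\nu_1$ records Steps~2 and~3. Its total
variation is $4M+2\omega\le2800\gamma^2$, and on its support
\begin{equation}\label{eq:supp}
\min(P,Q)\ge3\gamma,\qquad|P-Q|\ge1/2 .
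\end{equation}
The mass removed in Step~2 is symmetric in $X$ and $Y$. Therefore
\begin{equation}\label{eq:bal}
\int\operatorname{sgn}(P-Q)\,d\nu_1=M(1.1-0.9)-\omega(1.6-0.4)=hC .
\end{equation}

The gain from deviating to $(\alpha,\beta)$ is $G_1+G_2+G_3+G_4$, where
\begin{align*}
G_1&=-(4-\rho)\,\nu_0(\text{he gets neither item}),\\
G_2&=\int\big(\theta_L\one[\text{left}]+\theta_R\one[\text{right}]
      -\min(X,Y)\big)\,d\nu_0,\\
G_3&=h\,\big(\nu_0(\text{left})-\nu_0(X>Y)\big),
\end{align*}
and $G_4$ is the change in utility integrated against $\nu_1$. Utilities
lie in $[0,7]$. So we always have $G_1\le0$, $G_3\le2h$ and
$G_4\le19600\gamma^2$.

The term $G_2$ is the change in revenue of an auctioneer who offers the
prices $\theta_L$ and $\theta_R$ to bidders with values $X$ and $Y$. Put
$e=\alpha-\beta$ and $\bar e=\min(|e|,\gamma/2)$. We claim that
\begin{equation}\label{eq:myerson}
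G_2\le-\frac{\bar e^{\,2}}{9\gamma}\,\one[\min(\alpha,\beta)\le3\gamma/2]
+5\gamma^2\,\one[|e|>1/2].
\end{equation}
Since $G_2$ is symmetric in the two sides, assume $e\ge0$. Then
$\theta_L\ge Y+e$ and $\theta_R=\max(\beta,X-e)$. Fix a component $g$. In
it, $\min(X,Y)$ integrates to $2g(1-g)$. A price $\theta$ offered to a
value drawn from $D_g$ earns at most $\min(\theta,g)$, and earns nothing
if $\theta>1$. We bound the revenue in four parts.
\begin{itemize}
\item The left item with $Y<1$ contributes at most $g(1-g)$. If $e\le1/2$,
it contributes at most $g(1-g)-g^2e$, because $\theta_L>1$ when $Y>1-e$,
and $\Pr[1-e<Y<1]\ge ge$.
\item The left item with $Y=1$ contributes nothing, because then
$X<1\le\theta_L$.
\item The right item with $X<1$ contributes at most
$g(1-g)-\E[(g-\theta_R)^+\one[X<1]]$.
\item The right item with $X=1$ contributes at most $g^2\min(e,1)$. Indeed,
this event has mass $g$, and a price $\theta_R\ge1-e$ earns at most
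$g\min(1,(1-\theta_R)^+)$ from the values $Y<1$.
\end{itemize}
So the component adds at most
$g^2\one[e>1/2]-\E[(g-\theta_R)^+\one[X<1]]$ to $G_2$. Now let
$g=2\gamma$ and $\beta\le3\gamma/2$. The event $X\le2\gamma+\bar e/2$ has
probability at least $2\bar e/(9\gamma)$, and on it
$g-\theta_R\ge\bar e/2$. This proves~\eqref{eq:myerson}.

We finish with three cases.

\emph{Case 1: $\min(\alpha,\beta)>3\gamma/2$.} The link gets neither item
when $X,Y<3\gamma/2$, which has $\nu_0$-measure $1/9$. So $G_1\le-1/3$,
and the gain is at most $-1/3+19607\gamma^2<0$.

\emph{Case 2: $\min(\alpha,\beta)\le3\gamma/2$ and $|e|>\gamma/2$.}
By~\eqref{eq:myerson}, the gain is at most $-\gamma/36+19607\gamma^2<0$.

\emph{Case 3: $\min(\alpha,\beta)\le3\gamma/2$ and $|e|\le\gamma/2$.} Now
$\alpha,\beta\le2\gamma$. By~\eqref{eq:supp}, on the support of $\nu_1$
the link gets the same item as under obedience, and his utility changes by
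$e\operatorname{sgn}(P-Q)$. So $G_4=ehC$ by~\eqref{eq:bal}. Under $\nu_0$,
getting the left item requires $X-Y\ge e$, so
$G_3\le h(-Ce+\Lambda e^2)$. The linear terms cancel. By
\eqref{eq:myerson}, the gain is at most
$(h\Lambda-1/(9\gamma))e^2\le0$.

No buyer has a profitable deviation. This proves the theorem with
$c=\gamma/14$. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:mix}}

\begin{proof}
Let the buyer of value $1$ bid $1/2$. Let the other buyer draw his bid
from $G(x)=1/(2(1-x))$ on $[0,1/2]$. The second buyer cannot win at a
price below his value, so he has no profitable deviation. A bid
$x\in[0,1/2]$ earns the first buyer at most
\[
(1-x)G(x)+(1-\lambda)\int_0^xG=\frac12+(1-\lambda)\int_0^xG ,
\]
with equality at $x=1/2$. This bound is largest at $x=1/2$, and higher
bids earn no more. The revenue is
$\frac12-(1-\lambda)\int_0^{1/2}G=\frac12-\frac{1-\lambda}2\ln2$.
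\end{proof}

\end{document}
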